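\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newcommand{\alg}[1]{\textsc{#1}}
\newcommand{\lcc}{\alg{LambdaCC}\xspace}
\newcommand{\coin}{\alg{CoinPivot}\xspace}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Unifying the Approximation Guarantees for LambdaCC\\
and Cluster Deletion with a Coin Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \lcc objective for graph clustering interpolates between several classical
objectives as its resolution parameter $\lambda$ grows. Veldt, Gleich, and Wirth
showed that its linear programming (LP) relaxation can be rounded within a
factor 3 when $\lambda>1/2$, and within a factor 2 in the limiting case of
cluster deletion. We give one short proof of both guarantees. Pick a random
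node, separate its closed neighborhood from the other nodes, and accept this
neighborhood as a cluster with probability $(1-\lambda)/\lambda$; otherwise keep
subdividing it. The analysis is a single count of induced two-edge paths, with
no distance threshold, auxiliary graph, or potential function. The algorithm
never solves the LP and can be run in linear time. Given an LP solution, the
same count makes it deterministic.
\end{abstract}

\section{Introduction}
A clustering of a graph can go wrong in two ways: it can separate adjacent
nodes, or it can group nonadjacent ones. The \lcc framework of Veldt, Gleich,
and Wirth~\cite{vgw} charges $1-\lambda$ for a mistake of the first kind and
$\lambda$ for one of the second. At $\lambda=1/2$ this is unweighted correlation
clustering~\cite{bbc}. For $\lambda$ close to 1 it becomes cluster deletion, in
which every cluster must be a clique.

The connections drawn in~\cite{vgw} to sparse cuts and dense subgraphs come from
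brief exchange arguments, and we do not revisit them. Our subject is the main
algorithmic result of that paper~\cite[Sections 4.2--4.3]{vgw}: in deterministic
polynomial time, one can find a clustering whose cost is at most 3 times the LP
lower bound when $\lambda>1/2$, and at most twice the LP lower bound for cluster
deletion. The original proof rounds the LP solution to an auxiliary graph and
invokes a general theorem of van Zuylen and Williamson~\cite{zw}. Checking the
hypotheses of that theorem takes eight cases for \lcc and a separate argument
for cluster deletion.

The two ends of the range have simpler algorithms. Both choose a random node and
cut off its closed neighborhood. At $\lambda=1/2$, \alg{Pivot}~\cite{acn} always
accepts this set as a cluster. For cluster deletion, the recent \alg{Repulsion}
procedure of Cao and Xu~\cite{repulsion} always recurses on it. We observe that
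a biased coin, choosing between these two actions, handles every $\lambda$ in
between.

\paragraph{Our Contributions}
We provide:
\begin{itemize}[nosep]
\item A self-contained proof of both guarantees, against the same LP lower
bound, in both randomized and deterministic form (Theorem~\ref{thm:main}).
\item As a byproduct, a linear-time randomized 3-approximation for \lcc with
$\lambda\ge 1/2$. To our knowledge, the best previous factor for a combinatorial
algorithm on this whole range was~6~\cite{bv}.
\item A short treatment of the two original rounding algorithms of~\cite{vgw},
for readers who want the guarantees for those particular methods
(Theorem~\ref{thm:threshold}). Theorem~\ref{thm:main} does not depend on it.
\end{itemize}

\section{Background and Related Work}
Let $G=(V,E)$ be a simple graph with $n$ nodes and $m$ edges, and let $N[k]$
consist of node $k$ and its neighbors. A \emph{wedge} is a set of three nodes
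spanning exactly two edges. We write it as $h$--$i$--$j$ when $hj$ is its
non-edge. If $f$ is a function on pairs of nodes and $M$ is a set of pairs, then
$f(M)=\sum_{ij\in M}f_{ij}$.

\subsection{LambdaCC and Cluster Deletion}
A \emph{mistake} of a clustering is an edge between two clusters or a non-edge
inside a cluster. We divide the standard \lcc objective by $1-\lambda$, so that
a mistake at $ij$ costs
\[
w_{ij}=1 \ \text{ if } ij\in E, \qquad
w_{ij}=\alpha:=\frac{\lambda}{1-\lambda} \ \text{ if } ij\notin E.
\]
The range $1/2\le\lambda<1$ corresponds to $1\le\alpha<\infty$, and cluster
deletion is the case $\alpha=\infty$. With the convention $0\cdot\infty=0$, set
\[
p=\frac1\alpha\in[0,1],\qquad
\rho=2+p\alpha=
\begin{cases}3&\text{for \lcc,}\\ 2&\text{for cluster deletion.}\end{cases}
\]

The LP relaxation has symmetric variables $x_{ij}\in[0,1]$, with $x_{ii}=0$,
that obey the triangle inequality. For cluster deletion it also requires
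$x_{ij}=1$ on non-edges. The \emph{LP cost} of a pair is
\[
c_{ij}=x_{ij} \ \text{ if } ij\in E, \qquad
c_{ij}=\alpha(1-x_{ij}) \ \text{ if } ij\notin E.
\]
Let $L(W)$ be the total LP cost of the pairs inside $W\subseteq V$. The LP
minimizes $L(V)$, and its optimum is a lower bound on the cost of every
clustering. Our main proof needs just one property of a feasible $x$: every
wedge $h$--$i$--$j$ satisfies
\begin{equation}\label{eq:wedge}
c_{hi}+c_{ij}+p\,c_{hj}\;=\;x_{hi}+x_{ij}+(1-x_{hj})\;\ge\;1 .
\end{equation}

\subsection{Pivoting and Threshold Rounding}
Ailon, Charikar, and Newman~\cite{acn} proved that \alg{Pivot} is a
3-approximation at $\lambda=1/2$ by charging its mistakes to wedges, and our
count is modeled on theirs. The idea of derandomizing by comparing each step
with its LP cost is due to van Zuylen and Williamson~\cite{zw}. Jafarov et
al.~\cite{jkmm} recovered the factor 3 for \lcc within a more general weighted
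model, again by LP rounding and a case analysis of triangles. Bengali and
Veldt~\cite{bv} obtained faster algorithms from the relaxation that keeps only
the wedge constraints.

\subsection{Repulsion}
The closest work to ours is that of Cao and Xu~\cite{repulsion}, who introduced
recursion on both sides of the split. They note that splitting by closed
neighborhoods gives a linear-time randomized 2-approximation for cluster
deletion. They also give a short proof of a factor 3 for unit weights with hard
constraints. That proof solves the LP, splits by balls of radius $2/3$, and
tracks a potential defined according to the sign and length of each pair.

At $p=0$ our algorithm is their cluster deletion procedure, and at $p=1$ it is
\alg{Pivot}. We claim no novelty for Theorem~\ref{thm:main} at these two
endpoints. The new ingredient is the coin, which makes the full theorem as easy
as its endpoints and removes the radius, the potential, and the need to solve
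an LP in the randomized algorithm.

\section{Algorithms}
We first present the algorithm and prove the main theorem, and then describe a
fast implementation.

\subsection{3-Approximation for LambdaCC and 2-Approximation for Cluster Deletion}
Algorithm~\ref{alg:coin} is started on $W=V$. It uses only the graph and the
number $p$.

\begin{algorithm}[h]
\caption{$\coin(W)$}\label{alg:coin}
\begin{algorithmic}[1]
\If{$W$ is a clique} output $W$ as a cluster and \Return \EndIf
\Repeat
  \State Draw $k\in W$ uniformly and set $S\gets N[k]\cap W$
  \State Independently flip a coin that shows heads with probability $p$
\Until{$S\ne W$ or the coin shows heads}
\If{heads} output $S$ as a cluster
\Else{} call $\coin(S)$ \EndIf
\If{$S\ne W$} call $\coin(W\setminus S)$ \EndIf
\end{algorithmic}
\end{algorithm}

A draw is accepted with probability at least $2/|W|$, since $W$ contains two
nonadjacent nodes. Every call outputs a cluster or splits its set into two
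nonempty parts, so there are fewer than $2n$ calls. When $p=0$, only cliques are
output.

\begin{theorem}\label{thm:main}
Let $1\le\alpha\le\infty$ and let $x$ be any feasible LP solution. The
clustering returned by \coin has expected cost at most $\rho L(V)$. Given $x$, a
clustering of cost at most $\rho L(V)$ can be found deterministically in
polynomial time.
\end{theorem}

\begin{proof}
Consider one draw of $k$ and the coin, in a set $W$ that is not a clique. Let
$M$ be the set of mistakes this draw would commit: the edges between $S$ and
$W\setminus S$ and, on heads, the non-edges inside $S$.

No pair containing $k$ is in $M$. Any other edge is cut exactly when $k$ is
adjacent to one of its ends but not the other, and any other non-edge lies in
$S$ exactly when $k$ is adjacent to both ends. Either way, the condition is that
the pair forms a wedge with $k$. Hence each wedge in $W$ contributes each of its
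two edges to $M$ with probability $1/|W|$, and its non-edge with probability
$p/|W|$. Summing over the wedges $h$--$i$--$j$ in $W$ and
applying~\eqref{eq:wedge} gives
\begin{equation}\label{eq:step}
\Ex\,w(M)=\frac1{|W|}\sum(1+1+p\alpha)
\;\le\;\frac{\rho}{|W|}\sum\,(c_{hi}+c_{ij}+p\,c_{hj})=\rho\,\Ex\,c(M).
\end{equation}
A rejected draw has $M=\varnothing$, so $\Ex\,w(M)\le\rho\,\Ex\,c(M)$ also holds
for the accepted draw.

We now show by induction on $|W|$ that $\coin(W)$ has expected cost at most
$\rho L(W)$. A clique costs nothing. Otherwise the recursive calls are on
disjoint proper subsets of $W$, which contain no pair of $M$ and contain every
other mistake made in $W$. The expected cost is therefore at most
\[
\Ex\big[\,w(M)+\rho\,(L(W)-c(M))\,\big]\le\rho L(W).
\]

By~\eqref{eq:step}, some accepted draw of positive probability has
$w(M)\le\rho\,c(M)$. Given $x$, we can find one by trying the at most $2|W|$
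possibilities. With this choice in every call, the same induction holds without
expectations.
\end{proof}

Taking $x$ to be an optimal LP solution gives both guarantees of~\cite{vgw}.

\subsection{A Linear-Time Implementation}
Mark a node when it is first drawn. From then on it is adjacent to every other
node of its current set, so drawing it again outputs that set on heads and does
nothing on tails. We can skip the draws that do nothing.

Suppose $W$ has $a$ marked and $b$ unmarked nodes. If $b=0$, then $W$ is a
clique and we output it. Otherwise we output $W$ with probability $pa/(pa+b)$.
With the remaining probability we draw a uniform unmarked node $k$, mark it,
split off $N[k]\cap W$, and flip the coin as before. A clique is never split, so
no clique test is needed, and the output distribution is unchanged.

Store the marked and unmarked nodes of each set in two arrays, with each node
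recording its set and position. A split then takes one scan of the adjacency
list of $k$. Each list is scanned at most once, so the total time is $O(n+m)$
with unit-cost random draws.

\section{Connection to Threshold Rounding}
The algorithms \alg{threeLP} and \alg{twoCD} of~\cite{vgw} can be described
together. Put $\ell_{ij}=\rho x_{ij}$. While the set $W$ of unclustered nodes is
nonempty, choose a pivot $k\in W$ and remove the cluster
$S_k=\{j\in W:\ell_{kj}<1\}$.

Let $w^+_{ij}$ and $w^-_{ij}$ be the costs of separating and of joining $i$ and
$j$. Thus $(w^+_{ij},w^-_{ij})$ is $(1,0)$ on an edge and $(0,\alpha)$ on a
non-edge. Define
\[
z_{ij}=\max\{0,1-\ell_{ij}\},\qquad D(i)=\sum_{j\in W}z_{ij}.
\]

Part~(a) below consists of the hypotheses of~\cite[Theorem 3.1]{zw}, which is
the form in which~\cite{vgw} states its two results. Part~(b) proves the
guarantees without that theorem, and gives a deterministic rule that rounds in
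$O(n^2)$ time. The score $D$ is that of Kalhan, Makarychev, and Zhou~\cite{kmz},
who use it with balls of twice the radius to approximate local objectives. The
comparison of degrees follows the greedy arguments of Dessmark et
al.~\cite{dess} and Balmaseda et al.~\cite{bxcv}.

\begin{theorem}\label{thm:threshold}
Let $1\le\alpha\le\infty$ and let $x$ be any feasible LP solution.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\ell_{ij}<1$ then $w^-_{ij}\le\rho c_{ij}$, and otherwise
$w^+_{ij}\le\rho c_{ij}$. If $\ell_{hi},\ell_{ij}<1\le\ell_{hj}$, then
$w^+_{hi}+w^+_{ij}+w^-_{hj}\le\rho(c_{hi}+c_{ij}+c_{hj})$.
\item Threshold rounding has cost at most $\rho L(V)$ if every pivot maximizes
$D$ over $W$. With uniformly random pivots, this bound holds in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
Every pair satisfies
\begin{align}
\rho c_{ij}-w^+_{ij}&\ge -z_{ij},\label{eq:cut}\\
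\rho c_{ij}-w^-_{ij}&\ge \min\{\ell_{ij},2-\ell_{ij}\}=2-\ell_{ij}-2z_{ij}
\qquad\text{if }\ell_{ij}<2.\label{eq:join}
\end{align}
Indeed, on an edge the left sides equal $\ell_{ij}-1$ and $\ell_{ij}$. On a
non-edge the first is nonnegative. A non-edge with $\ell_{ij}<2$ occurs only
when $\rho=3$, and then the second equals $\alpha(2-\ell_{ij})\ge2-\ell_{ij}$.

\textbf{Statement (a)} The first two claims are immediate
from~\eqref{eq:join} and~\eqref{eq:cut}. In the third,
$\ell_{hj}\le\ell_{hi}+\ell_{ij}<2$, so the right side exceeds the left by at
least $(\ell_{hi}-1)+(\ell_{ij}-1)+(2-\ell_{hj})\ge0$.

\textbf{Statement (b)} Call $\rho c_{ij}$ minus the cost incurred at $ij$ the
\emph{surplus} of that pair. Pivoting on $k$ settles the pairs in $W$ that meet
$S_k$. If $i\in S_k$ and $j\in W\setminus S_k$, then $z_{kj}=0$, and
by~\eqref{eq:cut} the surplus is at least $z_{kj}-z_{ij}$. If $i,j\in S_k$ are
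distinct, then $\ell_{ij}\le\ell_{ki}+\ell_{kj}<2$, and by~\eqref{eq:join} the
surplus is at least
\[
2-\ell_{ki}-\ell_{kj}-2z_{ij}=(z_{kj}-z_{ij})+(z_{ki}-z_{ij}).
\]
The diagonal terms $z_{ki}-z_{ii}$ are nonpositive, so the total surplus of the
step is at least
\[
\sum_{i\in S_k}\sum_{j\in W}(z_{kj}-z_{ij})=\sum_{i\in S_k}\big(D(k)-D(i)\big).
\]
This is nonnegative when $k$ maximizes $D$. It averages to zero over $k\in W$,
because $i\in S_k$ if and only if $k\in S_i$. Each pair is settled exactly once,
so summing over the steps completes the proof.
\end{proof}

\section{Discussion}
The coin is chosen so that the three pairs of a wedge carry equal expected cost,
which gives the factor 3. In cluster deletion the non-edge is never a mistake,
which gives the factor 2. The latter is optimal under the Unique Games
Conjecture~\cite{adr,akv,cxhard}.

For each finite $\alpha$, our analysis of \coin is tight. On a complete graph
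with one edge removed, the optimum is $\alpha$ for large $n$, while the expected
cost is $3(n-2)/(2+p(n-2))$, which tends to $3\alpha$. Our deterministic
algorithms still need a fractional solution, and we leave open whether an
equally simple deterministic rule can work from the graph alone.

\end{document}
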